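\documentclass[journal,onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ones}{\mathbf{1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\tp}{^{\mathsf T}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Dimension-Free Stability in the Weak Simplex Conjecture\\
\Large The Optimal Deficit at Every Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How much does a set of $m$ equal-energy signals in Gaussian noise lose by
not being a regular simplex? Mulgund proved that the simplex is optimal, by
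showing that the correlation matrix $R$ induced by a signal set has
lower-orthant probability at least $\Phi(c)^m$. Su, Yang, Xu and I proved
that this inequality is strict for $R\ne I$ and raised the question of a
quantitative form. This paper determines the least logarithmic deficit over
all dimensions, up to universal constants, at every threshold $c$ and every
Frobenius distance $D$ from the identity. It is
$\min\{\beta^2q^2D^2,\ \beta q^2(D+D^2),\ qD\}$, where $q=1-\Phi(c)$ and
$\beta=1+\max(c,0)^2$. A second theorem drops the hypothesis on $R$ and
gives dimension-free stability for the domination of an arbitrary
standardized Gaussian maximum by that of the simplex. On the channel, a code
whose inner products deviate from the simplex value by $\delta$ in root mean
square forfeits a fraction of order at least $\delta^2/(1+\delta\log m)$ of
its energy, at every signal-to-noise ratio. The same bound holds for the
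relative deficit in the Simplex Mean Width Conjecture. The main tool is a
martingale confined to a polyhedron, which yields Mulgund's inequality with
an explicit remainder.
\end{abstract}

\section{Introduction}

The Weak Simplex Conjecture states that $m=n+1$ equiprobable equal-energy
signals in additive white Gaussian noise are best placed at the vertices of
a regular simplex. It goes back to a remark of Shannon reported by Rice
\cite{Rice}. Partial results were obtained by Balakrishnan \cite{Bal} and by
Landau and Slepian \cite{LS}. Its relation to Gaussian maxima and to the
mean width of simplices was developed in \cite{BKT,KLZ}.

The conjecture was proved in 2026 by Mulgund \cite{M1}. He showed that
$\Prob\{X\le c\ones\}\ge\Phi(c)^m$ for $X\sim N(0,R)$ whenever the
correlation matrix $R$ satisfies $R\succeq J/m$. Su, Yang, Xu and I
\cite{SYXI} proved strictness at every finite $c$ for $R\ne I$. A later
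version of \cite{M1} contains an independent proof of that fact. Mulgund
then removed the hypothesis on $R$. By \cite{M2}, the maximum of any $m$
standard jointly Gaussian variables is stochastically dominated by the
maximum for the regular simplex, and equality at one positive threshold
identifies the simplex. Jin, Li, Tan and Wang \cite{JLTW} obtained the
corresponding theorem for spherical caps.

These results identify the optimizer but give no size for the gap. A deficit
bound in terms of the distance to the simplex is the first of the two
directions left open in \cite{SYXI}. The difficulty is uniformity. A bound
whose constant depends in an unknown way on $m$ and on the operating point
says nothing about a large code. Quantitative forms are known for related
inequalities, such as the Gaussian correlation inequality for symmetric sets
\cite{DNS} and the mean-width inequalities in John position \cite{BFH}. They
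do not cover the present problem.

This paper gives bounds in which every constant is universal.
Theorem~\ref{thm:threshold} replaces the strict inequality of
\cite[Thm.~1]{SYXI} by the optimal dimension-free deficit, for all
thresholds and all distances. Theorem~\ref{thm:all} gives a dimension-free
deficit in the theorem of \cite{M2}, for all correlation matrices.
Theorem~\ref{thm:coding} and Corollary~\ref{cor:width} are the consequences
for decoding and mean width.

For signal design, Theorem~\ref{thm:coding} says that a departure from the
simplex costs at least a fixed number of decibels. That number can be read
from the Gram matrix and does not depend on the signal-to-noise ratio.

The main ingredient may be useful elsewhere. Lemma~\ref{lem:master} bounds
the Gaussian measure of a polyhedron from below, with an explicit
nonnegative remainder. Dropping the remainder gives a short proof of the
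Weak Simplex Conjecture that needs neither self-convolution nor a
correlation inequality. The one-dimensional potential in it is Mulgund's
\cite{M1}. The method is the stochastic control approach to Gaussian
inequalities \cite{Lehec}, in the martingale form used by Eldan and
Mikulincer \cite{EM}. For Theorem~\ref{thm:all} we combine the lemma with a
penalized version of the induction in \cite{M2}.

Section~II recalls the channel and its Gaussian form. Section~III states the
results and Section~IV the quoted inputs. Section~V proves the polyhedral
inequality and estimates its remainder. Section~VI proves the main results.
Section~VII concludes. Two lemmas needed for Theorem~\ref{thm:all} are
proved in the appendix.

\section{Channel Model and Its Gaussian Form}

The material of this section is known \cite{KLZ,M1,SYXI}. Let $m=n+1\ge2$,
$\alpha=n/m$ and $J=\ones\ones\tp$. Write $\phi$ and $\Phi$ for the standard
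normal density and distribution function, $Q=1-\Phi$, and $\gamma_d$ for
standard Gaussian measure on $\R^d$. The regular simplex has Gram matrix
$G_\Delta=(mI-J)/n$. For a correlation matrix $S$ put
\[
F_S(t)=\Prob\{X\le t\ones\},\qquad X\sim N(0,S),
\]
and let $F_m=F_{G_\Delta}$, the subscript being the number of vertices.

\subsection{The coding problem}

Message $i$, uniform on $\{1,\dots,m\}$, is received as $\lambda x_i+Z$ with
$Z\sim N(0,I_d)$. For unit signals with Gram matrix $G$, maximum-likelihood
decoding succeeds with probability
\begin{equation}\label{eq:pc}
P_c(\lambda)=m^{-1}e^{-\lambda^2/2}\,\E e^{\lambda\max_i\xi_i},
\qquad \xi\sim N(0,G).
\end{equation}
We write $P_\Delta(\lambda)$ for the value at $G=G_\Delta$.

\subsection{From coding to lower orthants}

The lifted vectors
\begin{equation}\label{eq:lift}
u_i=(\sqrt\alpha\,x_i,\ m^{-1/2})
\end{equation}
have unit length and Gram matrix $R=\alpha G+J/m$. Every correlation matrix
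with $R\succeq J/m$ arises in this way, and $R-I=\alpha(G-G_\Delta)$.
Formula \eqref{eq:pc} keeps its value when $(G,\lambda)$ is replaced by
$(R,\mu)$ with $\mu=\lambda/\sqrt\alpha$. Hence
\begin{equation}\label{eq:gap}
P_\Delta(\lambda)=p(\mu):=\int\Phi(c)^n\phi(c-\mu)\,dc,\qquad
p(\mu)-P_c(\lambda)=\frac{\mu e^{-\mu^2/2}}{m}
\int e^{\mu c}\bigl(F_R(c)-\Phi(c)^m\bigr)dc .
\end{equation}

\subsection{From coding to mean width}

As $\lambda\to0$ we have $mP_c=1+\lambda\,\E\max_i\xi_i+O(\lambda^2)$. The
quantity $\E\max_i\langle Z,x_i\rangle$ is the mean width $w$ of the convex
hull of the $x_i$, times a factor depending only on the ambient dimension.

\section{Main Results}

The norm $\|\cdot\|$ of a matrix is the Frobenius norm. The symbols
$\lesssim$, $\gtrsim$, $\asymp$ and the letters $C$, $\epsilon$ refer to
positive constants that depend on no parameter. For $c\in\R$ and $D\ge0$
define
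\[
\Omega(c,D)=\min\bigl\{\beta^2q^2D^2,\ \beta q^2(D+D^2),\ qD\bigr\},
\qquad q=Q(c),\quad\beta=1+\max(c,0)^2 .
\]

\begin{theorem}[Optimal single-threshold stability]\label{thm:threshold}
There are universal constants $\epsilon,C>0$ such that the following holds.
\begin{enumerate}
\item[(a)] For every $m\times m$ correlation matrix $R\succeq J/m$, possibly
singular, and every $c\in\R$,
\[
F_R(c)\ge\Phi(c)^m\exp\bigl\{\epsilon\,\Omega(c,\|R-I\|)\bigr\}.
\]
\item[(b)] For every $c\in\R$ and $D>0$ there are $m$ and such a matrix $R$
with $\|R-I\|\ge D$ and $F_R(c)\le\Phi(c)^m\exp\{C\,\Omega(c,D)\}$.
\end{enumerate}
\end{theorem}

Since $\Omega(c,D)>0$ for $D>0$, part (a) contains \cite[Thm.~1]{SYXI}. For
$m\ge3$ and $t\ge0$ put
\begin{equation}\label{eq:omega}
s=t\sqrt{\frac{m}{m-2}},\qquad
\omega_m(t,D)=\frac{\phi(t)\phi(s)D^2}{1+(1+t)\phi(t)D}.
\end{equation}

\begin{theorem}[Arbitrary correlation matrices]\label{thm:all}
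There are universal constants $\epsilon,C>0$ such that the following holds.
\begin{enumerate}
\item[(a)] For $m\ge3$, every $m\times m$ correlation matrix $G$ and every
$t>0$,
\begin{equation}\label{eq:all}
F_G(t)\ge F_m(t)\exp\bigl\{\epsilon\,\omega_m(t,\|G-G_\Delta\|)\bigr\}.
\end{equation}
\item[(b)] For all $t,D\ge1$ there are arbitrarily large $m$ and matrices
$G$ with $\|G-G_\Delta\|\ge D$ and
$F_G(t)\le F_m(t)\exp\{C\,\omega_m(t,D)\}$.
\end{enumerate}
\end{theorem}

For points $x_1,\dots,x_m$ of the unit ball put
\[
\delta^2=\frac1{m^2}\sum_{i\ne j}\Bigl(\langle x_i,x_j\rangle+\frac1n\Bigr)^2,
\qquad \psi=\frac{\delta^2}{1+\delta\log m}.
\]

\begin{theorem}[Energy penalty]\label{thm:coding}
There is a universal $\epsilon>0$ such that every code with $|x_i|\le1$, in
any ambient dimension, satisfies
\[
P_c(\lambda)\le P_\Delta\bigl((1-\epsilon\psi)\lambda\bigr)
\qquad\text{for every }\lambda>0 .
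\]
\end{theorem}

\begin{corollary}[Stability of the simplex mean width]\label{cor:width}
Let $K$ be a simplex with vertices $x_1,\dots,x_m$ in the unit ball of
$\R^n$ and let $\Delta_n$ be an inscribed regular simplex. Then
$w(K)\le(1-\epsilon\psi)\,w(\Delta_n)$.
\end{corollary}

For unit signals
$m^2\delta^2=\|G-G_\Delta\|^2=\|G\|^2-m^2/n+2\,\ones\tp G\ones/n$. In
dimension $d$ we have $\|G\|^2\ge m^2/d$, so $\delta^2\ge1/d-1/n$.
Theorem~\ref{thm:coding} thus also quantifies the loss of codes of dimension
below $n$.

\subsection{Two worked examples}

The biorthogonal code with $m=2d\ge4$ signals has $\psi\asymp\delta^2\asymp
1/m$. By Slepian's inequality it is at least as good as the orthogonal code,
whose success probability is $P_\Delta(\lambda\sqrt{1-1/m})$. For this code
Theorem~\ref{thm:coding} has the right order at every signal-to-noise ratio.

Next take a regular simplex with $m-k$ vertices and add $k$ copies of one
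vertex, where $m/\log m\le k\le m/2$. Then $\delta\ge k/m$. The expected
maximum of $j\ge2$ independent standard normals has order $\sqrt{\log j}$,
and its increments are $\int\Phi^jQ\asymp1/(j\sqrt{\log j})$. The relative
loss in mean width is therefore $\lesssim k/(m\log m)\lesssim\psi$. So the
logarithm in $\psi$ is necessary.

\section{Quoted Inputs}

Let $r=\phi/\Phi$ and $H(c)=c+r(c)$, an increasing bijection of $\R$ onto
$(0,\infty)$. The potential of \cite[Sec.~5]{M1} is, for $b=H(c)$,
\begin{equation}\label{eq:F}
\cF(b)=\log\Phi(c)+\tfrac12r(c)^2
=\min_a\log\int_{-\infty}^be^{az}\,d\gamma_1(z)<0 .
\end{equation}
The minimum is attained at $a=r(c)$, where the tilted measure is centered.
Put $\kappa(b)=r(c)H(c)\in(0,1)$. From $r'=-rH$ we get
\begin{equation}\label{eq:ode}
b\,\cF'(b)=\kappa(b),\qquad -\cF''(b)=\frac{\kappa(b)}{1-\kappa(b)} .
\end{equation}
The expansions of Mills' ratio give $Q(t)\asymp\phi(t)/(1+t)$ for $t\ge0$
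and
\begin{equation}\label{eq:mills}
\kappa(b)\asymp(1+b)\phi(b)\asymp\beta q,\qquad
1-\kappa(b)\asymp\min(1,b^2),\qquad 1+b^2\asymp\beta .
\end{equation}
In particular $\cF(0+)=-\infty$. Since $\log\Phi(b)\le\log\Phi(c)+r(c)^2$,
\begin{equation}\label{eq:Flarge}
0\le\log\Phi(b)-\cF(b)\lesssim\phi(b)^2,\qquad |\cF(b)|\asymp Q(b)
\qquad(b\ge1/4).
\end{equation}

\begin{proposition}[{F\"ollmer's bound, \cite[Prop.~1]{Lehec}}]
\label{prop:follmer}
Let $B$ be a standard Brownian motion in $\R^d$ and $v$ a progressively
measurable process. The law of $B_1+\int_0^1v_\tau\,d\tau$ has relative
entropy at most $\frac12\E\int_0^1|v_\tau|^2d\tau$ with respect to
$\gamma_d$. Hence any Borel set $K$ carrying this law satisfies
$\log\gamma_d(K)\ge-\frac12\E\int_0^1|v_\tau|^2d\tau$.
\end{proposition}

We also use Slepian's inequality \cite{Slepian}, by which $F_S(t)$ is
nondecreasing in the entries of $S$, and Plackett's identity
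\cite{Plackett}. The latter says that for a standard pair with correlation
$\rho$, both $\Prob\{X_1,X_2\le t\}$ and $\Prob\{X_1,X_2>t\}$ have
$\rho$-derivative
\begin{equation}\label{eq:plackett}
\phi_2(t;\rho)=\frac{e^{-t^2/(1+\rho)}}{2\pi\sqrt{1-\rho^2}} .
\end{equation}
The remaining inputs are needed only for Theorem~\ref{thm:all}.

\begin{proposition}[{\cite[Thm.~1.1 and Sec.~2]{M2}}]\label{prop:dom}
For $m\ge2$ every $m\times m$ correlation matrix satisfies $F_G\ge F_m$. The
map $(G,t)\mapsto F_G(t)$ is continuous. For $m\ge3$ and $t>0$,
$F_m'(t)=m\phi(t)F_{n}(s)$.
\end{proposition}

\begin{proposition}[{\cite[Secs.~3--4]{M2}}]\label{prop:calc}
Let $m\ge3$, $t>0$, and let $G$ be the Gram matrix of distinct unit vectors
$x_j$ spanning $\R^{\operatorname{rank}G}$. Put
$\sigma_{ij}=(1-G_{ij}^2)^{1/2}$. Let $p_i(b)$ be the standard Gaussian
measure, in $x_i^\perp$, of
\[
\{y:\langle x_j-G_{ij}x_i,y\rangle\le\sigma_{ij}b_j
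\text{ for all $j$ with }\sigma_{ij}>0\},
\]
and let $b^i_j=t(1-G_{ij})/\sigma_{ij}$. The joint distribution function of
$N(0,G)$ is $C^2$ near $t\ones$, where its $i$th partial derivative is
$f_i=\phi(t)p_i(b^i)$. There are symmetric weights $w_{ij}\ge0$, vanishing
when $\sigma_{ij}=0$, with two properties. First, $p_i$ is $C^1$ near $b^i$
and $\partial_jp_i(b^i)=\sigma_{ij}w_{ij}/\phi(t)$. Second, if $L\succeq0$
and $G(v)$ is $G+vL$ rescaled to unit diagonal, then $F_{G(v)}(t)$ has right
derivative $\sum_{i<j}w_{ij}G_{ij}'(0)$ at $v=0$.
\end{proposition}

Four further results are quoted.
\begin{itemize}
\item Marginals of log-concave functions are log-concave \cite{Prekopa}.
Thus $F_G$ and $p_i$ are log-concave.
\item If a probability measure has a log-concave density with respect to
$\gamma_d$, then a set of measure $p$ has boundary measure at least
$\cI(p)=\phi(\Phi^{-1}(p))$ \cite{BL}. The function $\cI$ is concave and
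symmetric about $1/2$, and $\cI(p)\asymp p\sqrt{\log(1/p)}$ for $p\le1/2$.
\item If unit vectors and positive weights satisfy $\sum c_ix_ix_i\tp=I$,
then $\E\prod_if(\langle x_i,Z\rangle)^{c_i}\le(\int f\,d\gamma_1)^{\sum c_i}$
for $f\ge0$. This is the geometric Brascamp--Lieb inequality \cite{Ball}.
\item The function $\gamma_d^{1/(2d)}$ is concave under Minkowski
combinations of convex sets containing the origin \cite{KL}.
\end{itemize}

\section{A Polyhedral Inequality with Remainder}

In this section $u_1,\dots,u_m\in\R^d$ are arbitrary unit vectors with Gram
matrix $S$. For an index set $\Gamma$, the matrix $A_\Gamma$ is $A$ with all
entries outside $\Gamma\times\Gamma$ set to zero. Put $g(x)=x^2/(1+x)$. On
$[0,\infty)$ this function is increasing, convex and $1$-Lipschitz, and
$g(ax)\ge a^2g(x)$ for $0\le a\le1$.

\subsection{Two matrix estimates}

\begin{lemma}\label{lem:row}
Let $A$ be $S-I$ or $S-G_\Delta$, let $D=\|A\|>0$ and
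$\rho_i^2=\sum_jA_{ij}^2$. Then $\rho_i^2\le8+2D$. Deleting row and column
$i$ lowers the norm of $A$ by at most $2\rho_i^2/D\le7$.
\end{lemma}

\begin{proof}
The largest eigenvalue of $S$ is at most $2+D$, so $(S^2)_{ii}\le2+D$. The
rows of $I$ and $G_\Delta$ have squared length at most $2$. This bounds
$\rho_i^2$. Also
$D-(D^2-2\rho_i^2)^{1/2}\le2\rho_i^2/D\le\min(D,4+16/D)\le7$.
\end{proof}

For the rest of the section $A=S-I$ and $D=\|A\|$. Given
$\kappa_i\in(0,1)$, set $k_i=\kappa_i/(1-\kappa_i)$ and
\begin{equation}\label{eq:T}
T=\Bigl(I+\sum_ik_iu_iu_i\tp\Bigr)^{-1},\qquad
\cE=\sum_i\kappa_i-\tr(I-T),\qquad
N_{ij}=\sqrt{\kappa_i\kappa_j}\,A_{ij}.
\end{equation}

\begin{lemma}\label{lem:defect}
\begin{enumerate}
\item[(a)] $\cE=\sum_i\cE_i$, where $\cE_i\ge0$ and
$k_i|Tu_i|^2\le1-\kappa_i+\cE_i$.
\item[(b)] For every nonempty $\Gamma$,
$\cE\ge g(\|N_\Gamma\|)\min_{i\in\Gamma}(1-\kappa_i)$.
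\item[(c)] If $D\le1/2$, then $I-T\preceq2\sum_j\kappa_ju_ju_j\tp$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V$ have columns $\sqrt{k_i}\,u_i$, and put $M=V\tp V$ and
$\Sigma=\operatorname{diag}(\sqrt{1-\kappa_i})$. Then
$\Sigma(I+M)\Sigma=I+N\succ0$ and $I-T=V(I+M)^{-1}V\tp$. The matrix $N$ has
zero diagonal and $(I+N)^{-1}=I-N+N^2(I+N)^{-1}$. Hence
\[
[(I+M)^{-1}]_{ii}=1-\kappa_i+\cE_i,\qquad
\cE_i:=(1-\kappa_i)[N^2(I+N)^{-1}]_{ii}\ge0 .
\]
Now $\tr(I-T)=m-\tr(I+M)^{-1}$ and
$k_i|Tu_i|^2=[M(I+M)^{-2}]_{ii}\le[(I+M)^{-1}]_{ii}$. This proves (a).

Passing to a principal submatrix of a positive definite matrix does not
increase the diagonal entries of the inverse. So $\cE$ is at least the same
quantity formed from the indices in $\Gamma$ alone. Since
$\tr N_\Gamma^2(I+N_\Gamma)^{-1}\ge g(\|N_\Gamma\|)$, (b) follows. For (c),
use $I-T=V\Sigma(I+N)^{-1}\Sigma V\tp$ and $\|N\|\le1/2$.
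\end{proof}

\subsection{A martingale inside the polyhedron}

Fix $b>0$ and let $P=\{y:\langle u_i,y\rangle\le b,\ 1\le i\le m\}$. For
$0\le\tau<1$ consider the equation
\begin{equation}\label{eq:sde}
dY_\tau=T\,dB_\tau,\quad Y_0=0,\qquad
\zeta_i=b-\langle u_i,Y_\tau\rangle,\qquad
b_i=\frac{\zeta_i}{\sqrt{1-\tau}},
\end{equation}
where $T$ is given by \eqref{eq:T} with $\kappa_i=\kappa(b_i)$. The
coefficient is smooth in the interior of $P$ and $0\preceq T\preceq I$. A
strong solution therefore exists until $Y$ reaches the boundary.

\begin{lemma}\label{lem:master}
Almost surely $Y_\tau$ is interior to $P$ for all $\tau<1$. For every
$z\in\R^d$,
\begin{equation}\label{eq:master}
\log\gamma_d(P+z)\ge m\cF(b)-\frac{|z|^2}2+\cR,\qquad
\cR=\E\int_0^1\frac{\cE}{2(1-\tau)}\,d\tau\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
We have $\sum_ik_i|Tu_i|^2=\tr(T-T^2)$. By It\^o's formula and
\eqref{eq:ode}, the drift of $\sum_i\cF(b_i)$ is
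\[
\frac{\sum_i(\kappa_i-k_i|Tu_i|^2)}{2(1-\tau)}
=\frac{\cE+\|I-T\|^2}{2(1-\tau)} .
\]
Fix $\tau_1<1$. Let $\sigma$ be the smaller of $\tau_1$ and the first time
some $\zeta_i$ leaves $(1/\ell,\ell)$. For large $\ell$,
\begin{equation}\label{eq:ito}
0\ge\E\sum_i\cF(b_i(\sigma))
=m\cF(b)+\E\int_0^\sigma\frac{\cE+\|I-T\|^2}{2(1-\tau)}\,d\tau\ge m\cF(b).
\end{equation}
Since $\cF<0$ and $\cF(0+)=-\infty$, the probability of stopping at $1/\ell$
tends to zero as $\ell\to\infty$. So does that of stopping at $\ell$,
because $T$ is bounded. This proves the first claim. The martingale $Y$ is
bounded in $L^2$ and has a limit $Y_1\in P$. By monotone convergence the
middle expression of \eqref{eq:ito} remains nonpositive with $\sigma=1$.

Put $v_\tau=z+\int_0^\tau(1-\tau')^{-1}(T-I)\,dB_{\tau'}$. Fubini's theorem
and the It\^o isometry give
\[
B_1+\int_0^1v_\tau\,d\tau=z+Y_1\in P+z,\qquad
\E\int_0^1|v_\tau|^2d\tau=|z|^2+\E\int_0^1\frac{\|I-T\|^2}{1-\tau}\,d\tau .
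\]
The last expectation is at most $-2m\cF(b)-2\cR$.
Proposition~\ref{prop:follmer} finishes the proof.
\end{proof}

\subsection{The size of the remainder}

\begin{lemma}\label{lem:remainder}
Let $\kappa=\kappa(b)$. For every $b>0$,
\begin{equation}\label{eq:R1}
\cR\gtrsim\frac{g(\kappa D)}{1+b^2}.
\end{equation}
If $b$ exceeds a universal constant and $0<D\le1/2$, then also
\begin{equation}\label{eq:R2}
\cR\gtrsim\kappa^2D^2\min\bigl\{1,(b^2D)^{-1}\bigr\}.
\end{equation}
\end{lemma}

\begin{proof}
We begin with an observation at a fixed time. Suppose a random subset
$\Gamma$ of a fixed set $\Gamma_0$ contains each $i\in\Gamma_0$ with
probability at least $3/4$, and that $\kappa_i\gtrsim\kappa$ and
$1-\kappa_i\gtrsim1$ on $\Gamma$. Then $\Gamma$ contains each pair with
probability at least $1/2$, so
$\E\|A_\Gamma\|\ge\|\E A_\Gamma\|\ge\|A_{\Gamma_0}\|/2$.
Lemma~\ref{lem:defect}(b) and Jensen's inequality give
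\begin{equation}\label{eq:obs}
\E\,\cE\gtrsim g(\kappa\|A_{\Gamma_0}\|).
\end{equation}

\emph{Small $b$.} Let $L\ge1$ and assume $2Lb^2\le1$, so that
$\kappa\asymp1$. Define $\cR_i$ like $\cR$, with $\cE_i$ in place of $\cE$.
Let $\sigma_i$ be the first time that $|\zeta_i-b|=b/2$. Up to time
$\min(\sigma_i,1-Lb^2)$ we have $b_i\le3/2$, and \eqref{eq:mills} gives
$1/k_i\asymp1-\kappa_i\asymp b^2/(1-\tau)$. By Lemma~\ref{lem:defect}(a) the
quadratic variation of $\zeta_i$ then grows at rate
\[
|Tu_i|^2\lesssim\frac{b^4}{(1-\tau)^2}+\frac{b^2\cE_i}{1-\tau}.
\]
Chebyshev's inequality yields $\Prob\{\sigma_i\le1-Lb^2\}\le C(1/L+\cR_i)$
with $C\ge1$ independent of $L$. Fix $L=8C$ and let
$\Gamma_0=\{i:\cR_i\le1/L\}$. At most $L\cR$ indices lie outside $\Gamma_0$.

For $Lb^2\le1-\tau\le2Lb^2$ apply \eqref{eq:obs} to
$\Gamma=\{i\in\Gamma_0:\sigma_i>\tau\}$, on which $b_i\asymp1$. Integration
against $d\tau/(1-\tau)$ gives $\cR\gtrsim g(\|A_{\Gamma_0}\|)$. Repeated
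use of Lemma~\ref{lem:row} now gives
$g(D)\le g(\|A_{\Gamma_0}\|)+7L\cR\lesssim\cR$. This is \eqref{eq:R1} for
$b\le b_0=(2L)^{-1/2}$.

\emph{The range $b\ge b_0$.} Let $\tau\le\tau_0=b_0^2/(16(1+b^2))$. Since
$\E(\zeta_i-b)^2\le\tau$, the event $|\zeta_i-b|\le2\sqrt{\tau_0}$ has
probability at least $3/4$. On it $b_i\ge b_0/2$ and
$|b_i-b|\lesssim1/(1+b)$, so $\kappa_i\asymp\kappa$ and
$1-\kappa_i\gtrsim1$. Integrating \eqref{eq:obs} over $[0,\tau_0]$ proves
\eqref{eq:R1}.

\emph{Large $b$ and $D\le1/2$.} Let
$0<\tau\le\tau_1=\min\{1,(b^2D)^{-1}\}/100$. We compare $Y$ with $B$. Write
$W_i=\langle u_i,B_\tau\rangle$ and $\zeta_i=b-W_i+e_i$. The martingale
$\zeta_j$ has quadratic variation at most $1$, so
$\Prob\{\zeta_j<b/2\}\le e^{-b^2/8}$ and $\E\kappa_j\lesssim e^{-b^2/9}$ at
all times. By Lemma~\ref{lem:defect}(c),
\[
|(I-T)u_i|^2\le\langle u_i,(I-T)u_i\rangle\le2\sum_jS_{ij}^2\kappa_j ,
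\]
and $\sum_jS_{ij}^2\le2$. Hence $\E e_i^2\lesssim e^{-b^2/9}$ and
$\Prob\{|e_i|>1/b\}\lesssim b^2e^{-b^2/9}$.

Let $\chi(w)=b\,\phi\bigl((b-w)/\sqrt{1-\tau}\bigr)$ for
$|w-b\tau|\le\sqrt\tau$, and $\chi(w)=0$ otherwise. The identity
\[
\frac{(b-w)^2}{1-\tau}+\frac{w^2}{\tau}=b^2+\frac{(w-b\tau)^2}{\tau(1-\tau)}
\]
shows that $\E\chi(W_i)\asymp\kappa$ and $\chi\lesssim\kappa e^{b^2/100}$.
On the support of $\chi$ we have $Dw^2/\tau\lesssim1$. For $i\ne j$ the
correlation of $W_i$ and $W_j$ is at most $D$ in absolute value. Their joint
density is therefore comparable, on that support, to the product of the
marginals. Thus $\E\chi(W_i)\chi(W_j)\gtrsim\kappa^2$.

Let $\Gamma$ be the set of $i$ with $\chi(W_i)>0$ and $|e_i|\le1/b$. On
$\Gamma$ we have $\kappa_i\asymp\chi(W_i)$ and $\kappa_i\le1/2$. The events
$|e_i|>1/b$ and $|e_j|>1/b$ contribute at most
$C\kappa^2b^2e^{b^2/50-b^2/9}$ to the last expectation. For large $b$ it
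follows that $\E\|N_\Gamma\|^2\gtrsim\kappa^2D^2$.
Lemma~\ref{lem:defect}(b) gives $\cE\ge\|N_\Gamma\|^2/3$. Integration over
$[0,\tau_1]$ proves \eqref{eq:R2}.
\end{proof}

\section{Proofs of the Main Results}

Theorem~\ref{thm:threshold} comes first. Theorem~\ref{thm:coding} and the
corollary depend on it alone.

\subsection{Theorem~\ref{thm:threshold}}

\paragraph{The lower bound}
Apply Lemma~\ref{lem:master} to the vectors \eqref{eq:lift} with $b=H(c)$
and $z=(0,-r(c)\sqrt m)$. Then
$P+z=\{y:\langle u_i,y\rangle\le c\text{ for all }i\}$, and \eqref{eq:F}
gives
\[
\log F_R(c)\ge m\log\Phi(c)+\cR .
\]
Let $D=\|R-I\|$. By \eqref{eq:mills} and \eqref{eq:R1},
$\cR\gtrsim\min\{\beta q^2D^2,qD\}$. This is $\gtrsim\Omega(c,D)$ when
$D\ge1/2$ and when $\beta$ is bounded. In the remaining case \eqref{eq:R2}
gives $\cR\gtrsim\min\{\beta^2q^2D^2,\beta q^2D\}\gtrsim\Omega(c,D)$.

\paragraph{An embedding}
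Fix $c$, write $r=r(c)$, and let
$h(z)=e^{rz-r^2/2}\ones_{\{z\le H(c)\}}/\Phi(c)$. Let $Y_1,Y_2,\dots$ be
independent with law $h\,d\gamma_1$. They are centered, and $h$ is bounded.
For a positive definite $k\times k$ correlation matrix $S$ and
$X\sim N(0,S)$ put
\begin{equation}\label{eq:Pi}
\Pi(S)=\E\prod_ih(X_i)
=\frac{\E e^{Y\tp(I-S^{-1})Y/2}}{\sqrt{\det S}}
=e^{-r^2\ones\tp v/2}\,\frac{\Prob\{X\le c\ones+rv\}}{\Phi(c)^k},
\end{equation}
where $v=(I-S)\ones$. The last form is the Gaussian change of measure. Define
\[
R_\ell=\begin{pmatrix}S&v\ones\tp/\ell\\
\ones v\tp/\ell&I_\ell-\frac{\ones\tp v}{\ell(\ell-1)}(J_\ell-I_\ell)
\end{pmatrix},\qquad m=k+\ell .
\]
For large $\ell$ this correlation matrix is positive definite, and
$R_\ell\ones=\ones$. Hence $R_\ell\succeq J/m$ and
$F_{R_\ell}(c)/\Phi(c)^m=\Pi(R_\ell)$. Also $\|R_\ell-I\|\ge\|S-I\|$.

We claim that $\Pi(R_\ell)\to\Pi(S)$. On vectors with zero sum supported on
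the last $\ell$ coordinates, $R_\ell$ is the scalar $1+O(\ell^{-2})$. On the
orthogonal complement it converges to $S\oplus1$. So
$\det R_\ell\to\det S$, and the exponents in the middle form of
\eqref{eq:Pi} differ by at most $o(1)$ times
\[
\sum_{i\le k}Y_i^2+\frac1\ell\Bigl(\sum_{i>k}Y_i\Bigr)^2
+\frac1\ell\sum_{i>k}Y_i^2 .
\]
The $Y_i$ are centered and sub-Gaussian, so this variable has an exponential
moment bounded uniformly in $\ell$. The limiting integrand lies in $L^p$ for
some $p>1$ because $I-S^{-1}\prec I$. H\"older's inequality proves the
claim. It thus suffices to find $S\succ0$ with $\|S-I\|\ge D$ and
$\log\Pi(S)\lesssim\Omega(c,D)$.

\paragraph{The extremal examples}
Let $\pi(\rho)$ be the value of $\Pi$ for one pair with correlation $\rho$.
Since $h\,d\gamma_1$ is a centered probability measure, the Hermite
expansion reads $\pi(\rho)=1+\sum_{j\ge2}\hat h_j^2\rho^j$. Hence
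\begin{equation}\label{eq:hermite}
\pi(\rho)-1\le(\rho/\rho_0)^2\bigl(\pi(\rho_0)-1\bigr)
\qquad(|\rho|\le\rho_0).
\end{equation}

Let $c\le0$, so that $\Omega\asymp\min(D^2,D)$. Here $H(c)<1$ and
$\int h\,dz=\sqrt{2\pi}\,e^{H(c)^2/2}$. Bounding the density of $X$ by its
maximum gives $\Pi(S)\le e^{k/2}/\sqrt{\det S}$. For $D\le1/2$, one pair
with $\rho=D$ suffices by \eqref{eq:hermite} with $\rho_0=1/2$. For $D>1/2$
take $S=(I+J)/2$ with $k=\lceil2D\rceil+1$, so that $\det S\ge2^{-k}$.

Let $c>0$, so that $r^2\asymp\beta q^2$. We match the three terms of
$\Omega$ separately. For $\rho>0$, \eqref{eq:Pi}, Slepian's inequality and
the concavity of $\log\Phi$ give
\[
\pi(-\rho)\le e^{-\rho r^2}\,\Phi(c+\rho r)^2/\Phi(c)^2\le e^{\rho r^2}.
\]
A direct sum of $\lceil4D^2\rceil$ pairs with correlation $-\min(D,1/2)$
therefore has $\log\Pi\lesssim\beta q^2(D+D^2)$. This is the second term.

The first term is $\gtrsim$ the second unless $D\le\rho_0=1/(2\beta)$. We
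have $\phi_2(c;\rho)\lesssim\phi(c)^2$ on $[0,\rho_0]$, so \eqref{eq:Pi} and
\eqref{eq:plackett} give $\pi(\rho_0)-1\lesssim\rho_0r^2$. Then
\eqref{eq:hermite} gives $\log\pi(D)\lesssim\beta^2q^2D^2$.

The third term is $\gtrsim$ the second unless $D\ge1$. In that case we
construct $R$ directly. Let $k=\lceil D\rceil$, $m=k+2$ and
$x_1=\dots=x_{k+1}=-x_m$. Then $\|R-I\|\ge k$ and $R_{1m}\le0$. Hence
$F_R(c)\le\Phi(c)^2\le\Phi(c)^me^{2kq}$. \hfill$\blacksquare$

\subsection{Theorem~\ref{thm:all}}

The following two lemmas are proved in the appendix.

\begin{lemma}\label{lem:simplex}
For $m\ge2$ and $t>0$ we have $m\cF(t)\le\log F_m(t)\le n\cF(t)$. There is a
universal $C_0$ such that, with $t^+=t+C_0t/(1+t^2)$ and
$t^-=t-t/(2+2t^2)$,
\[
\log\frac{F_m(t^+)}{F_m(t)}\gtrsim mQ(t),\qquad
\log\frac{F_m(t)}{F_m(t^-)}\lesssim mQ(t).
\]
\end{lemma}

\begin{lemma}\label{lem:far}
There are universal $\epsilon$ and $C_1$ such that \eqref{eq:all} holds
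unless $D=\|G-G_\Delta\|$ satisfies both
\begin{equation}\label{eq:near}
D^2\le C_1\min\{m,1/\kappa(t)\}\qquad\text{and}\qquad
\min\{D,(1+t^2)/\sqrt m\}\le C_1 .
\end{equation}
\end{lemma}

We may take $C_1$ as large as we wish, and we fix it before choosing the
small constant $\epsilon$. No implied constant below depends on $\epsilon$.
The joint minimization, the matrix $\Lambda$ and the dilation bound follow
\cite{M2}. The additional work is to carry a penalty through the induction
without loss.

\paragraph{A minimal counterexample}
Set $\omega_2=0$, so that \eqref{eq:all} holds for $m=2$. Suppose $m\ge3$ is
the least size at which it fails. Put $A=G-G_\Delta$, $D=\|A\|$,
$\rho_i^2=\sum_jA_{ij}^2$ and $\Theta=\epsilon\,\omega_m(t,D)$. The function
$F_G(t)e^{-\Theta}-F_m(t)$ is continuous, is nonnegative at $t=0$, and tends
to zero uniformly in $G$ as $t\to\infty$. It therefore has a negative
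minimum at some $(G,t)$, which we fix.

There $D>0$ and \eqref{eq:near} holds. Write $\kappa=\kappa(s)$ and note
that $t\le s\le\sqrt3\,t$. Then
\begin{equation}\label{eq:small}
D^2\lesssim m,\qquad\kappa D^2\lesssim1,\qquad\Theta\lesssim\epsilon Q(s),
\qquad\kappa\asymp(1+t^2)Q(s).
\end{equation}

Let $\xi\sim N(0,G)$. Apply Proposition~\ref{prop:dom} with $\xi_i$ replaced
by an independent variable. Since $F_G(t)<e^\Theta F_m(t)$, this gives
\[
\Prob\{\xi_i\le t\mid\xi_j\le t,\ j\ne i\}\le e^\Theta\Phi(t)\le1-Q(t)/2 .
\]
In particular no two coordinates coincide, and Proposition~\ref{prop:calc}
applies. The conditional law of $\xi_i$ has a log-concave density with
respect to $\gamma_1$, and $\cI(p)/p$ is decreasing. Isoperimetry therefore
gives
\begin{equation}\label{eq:fi}
f_i/F_G(t)\ge\cI(Q(t)/2)\ge\phi(t)/2 .
\end{equation}

\paragraph{First-order conditions}
Let $\bar f$ be the average of the $f_i$. The function $\omega_m$ decreases
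in $t$, so stationarity in $t$ gives
\begin{equation}\label{eq:fbar}
\bar f\le e^\Theta\phi(t)F_n(s).
\end{equation}
Normalize by
\[
a_i=\frac{f_i}{\bar f},\qquad W_{ij}=\frac{t\,w_{ij}}{\bar f},\qquad
\eta=\frac{2tF_G(t)\,\partial_D\Theta}{D\bar f}\ge0 .
\]
Then $\sum a_i=m$. From $\partial_D\omega_m\le2\omega_m/D$ and \eqref{eq:fi},
\begin{equation}\label{eq:eta}
\eta\lesssim\epsilon\kappa\min_ia_i\le\epsilon\kappa .
\end{equation}
Define $\Lambda_{ij}=W_{ij}-\eta A_{ij}$ for $i\ne j$ and
$\Lambda_{ii}=-\sum_{j\ne i}G_{ij}\Lambda_{ij}$, so that
$(\Lambda G)_{ii}=0$. The paths of Proposition~\ref{prop:calc} have
$G_{ij}'(0)=L_{ij}-G_{ij}(L_{ii}+L_{jj})/2$. Minimality thus says that
$\tr(\Lambda L)\ge0$ for all $L\succeq0$. Hence $\Lambda\succeq0$, and $G$
is singular unless $\Lambda=0$.

Write $\Lambda\ones=(n-1)\theta y$ with $\theta\ge0$ and $\sum y_i=m$,
taking $y=\ones$ if $\Lambda\ones=0$. By the Cauchy--Schwarz inequality,
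\begin{equation}\label{eq:Lambda}
\Lambda=\frac{n-1}{m}\bigl(\theta yy\tp+U\bigr),\qquad U\succeq0 .
\end{equation}
Using $(\Lambda G)_{ii}=0$ and $G_\Delta=(mI-J)/n$ we find
\begin{align}
\frac1{n-1}\sum_jW_{ij}(1-G_{ij})&=\theta y_i+O(\eta),\label{eq:rowsum}\\
-\frac n{n-1}\sum_jW_{ij}A_{ij}
&=\theta y_i(y_i-1)+U_{ii}-\frac{n}{n-1}\eta\rho_i^2 .\label{eq:rowA}
\end{align}
If $G$ is singular, the polyhedron defining $p_i$ lies in dimension at most
$n-1$. Then $p_i(vb^i)\le v^{n-1}p_i(b^i)$ for $v\ge1$. Differentiation at
$v=1$ shows that the left side of \eqref{eq:rowsum} is at most $a_i$. If $G$
is nonsingular then $\theta=0$. In both cases, for small $\epsilon$,
\begin{equation}\label{eq:theta}
\theta y_i\le1.01\,a_i,\qquad\text{and by summation}\quad\theta\le1.01 .
\end{equation}

\paragraph{One inequality for each row}
Let $G^i$ be the Gram matrix of the $n$ unit vectors
$(x_j-G_{ij}x_i)/\sigma_{ij}$, $j\ne i$, with an arbitrary unit vector
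inserted if $\sigma_{ij}=0$. For $s'>0$ we have
$F_{G^i}(s')\le p_i(s'\ones)$. The tangent inequality for $\log p_i$ at
$b^i$ gives
\[
\log\frac{f_i}{\phi(t)}\ge\log F_{G^i}(s')
+\frac1{a_i}\sum_jW_{ij}\Bigl(1-G_{ij}-\frac{s'}t\sigma_{ij}\Bigr).
\]
The function $1-x-(s/t)\sqrt{1-x^2}$ vanishes at $x=-1/n$, has slope
$-n/(n-1)$ there, and has second derivative at least $1$. Combining this
with \eqref{eq:fbar}, \eqref{eq:eta} and \eqref{eq:rowA}, we get
\begin{equation}\label{eq:row}
\log a_i\ge\cL_i(s')
+\frac{\theta y_i(y_i-1)+U_{ii}+V_i/2}{a_i}-C\epsilon\kappa\rho_i^2 ,
\end{equation}
where
\[
V_i=\sum_jW_{ij}A_{ij}^2,\qquad
\pi_i=\frac1{a_i}\sum_jW_{ij}\sigma_{ij},\qquad
\cL_i(s')=\log\frac{F_{G^i}(s')}{F_n(s)}-\Theta-\frac{s'-s}t\,\pi_i .
\]

We bound $\cL_i$ in two ways. First,
\begin{equation}\label{eq:L1}
\cL_i(s)\ge-C\epsilon\kappa\,(\rho_i^2+D^2/m).
\end{equation}
To see this, let $D_i$ be the distance from $G^i$ to the simplex matrix of
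size $n$. For distinct $j,k\ne i$,
\[
\sigma_{ij}\sigma_{ik}\Bigl(G^i_{jk}+\frac1{n-1}\Bigr)
=A_{jk}-A_{ij}A_{ik}+\frac{A_{ij}+A_{ik}}n
+\frac{\sigma_{ij}\sigma_{ik}-(1-n^{-2})}{n-1}.
\]
The last two terms are $O((|A_{ij}|+|A_{ik}|)/m)$, because
$|\sigma_{ij}-\sqrt{1-n^{-2}}|\lesssim|A_{ij}|$. Since $\sigma_{ij}\le1$,
Lemma~\ref{lem:row} gives
\[
(D-D_i)_+\lesssim\frac{\rho_i^2}D+\rho_i^2+\frac{\rho_i}{\sqrt m}
\lesssim\frac{1+D}D\Bigl(\rho_i^2+\frac{D^2}m\Bigr).
\]
The function $\omega_n(s,\cdot)$ is increasing and convex. Its slope at $D$
is at most $2\omega_n(s,D)/D\le2\phi(s)D/(1+D)$. Hence
$\omega_n(s,D)-\omega_n(s,D_i)\le C\kappa(\rho_i^2+D^2/m)$. For $m\ge4$ we
have $\omega_n(s,D)\ge(t/s)e^{-Ct^2/m}\omega_m(t,D)$. Therefore
\[
\omega_m(t,D)-\omega_n(s,D)\le C\,\frac{1+t^2}m\,\omega_m(t,D)
\lesssim\frac{\kappa D^2}m ,
\]
and for $m=3$ this is trivial. By minimality of $m$,
$\cL_i(s)\ge\epsilon\,\omega_n(s,D_i)-\Theta$. This proves \eqref{eq:L1}.

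Second, take $s'=s^\pm$ as in Lemma~\ref{lem:simplex}. Then
$|s^\pm-s|/t\asymp Q(s)/\kappa$. Since $F_{G^i}\ge F_n$, that lemma and
\eqref{eq:small} give
\[
\cL_i(s^+)\ge\Bigl(\frac mC-\frac{C\pi_i}\kappa\Bigr)Q(s),\qquad
\cL_i(s^-)\ge\Bigl(\frac{\pi_i}{C\kappa}-Cm\Bigr)Q(s).
\]
Call $i$ \emph{balanced} if $m\kappa/C_2\le\pi_i\le C_2m\kappa$. For a
suitable universal $C_2$, every unbalanced $i$ has
$\cL_i(s')\gtrsim mQ(s)$ for some $s'$. Let $\ell$ be the number of
unbalanced indices.

\paragraph{Summation}
By \eqref{eq:theta}, $\theta y_i(y_i-1)/a_i\ge-1.01$. Then \eqref{eq:row},
\eqref{eq:L1} and \eqref{eq:small} give $\log a_i\ge-1.02$, so $a_i\ge1/3$.
For $a\ge1/3$,
\[
a-1-\log a=\frac{(a-1)^2}a\int_0^1\frac{av\,dv}{1-v+av}
\ge0.32\,\frac{(a-1)^2}a ,
\]
since the integral increases with $a$ and equals $\frac34\log3-\frac12$ at
$a=1/3$. Put $\tilde a_i=a_i-1$ and $\tilde y_i=y_i-1$. Now \eqref{eq:row}
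implies
\[
\tilde a_i-\theta\tilde y_i\ge\cL_i(s')
+\frac{0.32\,\tilde a_i^2+\theta\tilde y_i(\tilde y_i-\tilde a_i)
+U_{ii}+V_i/2}{a_i}-C\epsilon\kappa\rho_i^2 .
\]
The left sides sum to zero. Because $\theta\le1.01$, we have
$\theta|\tilde a_i\tilde y_i|\le0.3\,\tilde a_i^2+0.85\,\theta\tilde y_i^2$.
Choosing the better bound on $\cL_i$ in each row, we obtain
\begin{equation}\label{eq:sum}
\ell\,mQ(s)+\sum_i\frac{\tilde a_i^2+\theta\tilde y_i^2+U_{ii}+V_i}{a_i}
\lesssim\epsilon\kappa D^2 .
\end{equation}
The right side is $O(\epsilon)$. So all $a_i\le2$, and the denominators may
be dropped.

The matrix $(A_{ij}^2)+(m/n)^2I$ is the entrywise square of $G+J/n$ and is
therefore positive semidefinite. For every index set $\Gamma$ it follows
that $\sum_{i,j\in\Gamma}U_{ij}A_{ij}^2\ge-4\sum_iU_{ii}$. Also
$\sum_{i,j\in\Gamma}W_{ij}A_{ij}^2\le\sum_iV_i$. From \eqref{eq:Lambda},
\eqref{eq:eta} and \eqref{eq:sum} we conclude that
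\begin{equation}\label{eq:final}
\sum_{i,j\in\Gamma}\theta y_iy_jA_{ij}^2\le C\epsilon\kappa D^2 .
\end{equation}

\paragraph{The contradiction}
We exhibit $\Gamma$ with $\|A_\Gamma\|^2\ge D^2/2$ and
$\theta y_iy_j\gtrsim\kappa$ for $i,j\in\Gamma$. For small $\epsilon$ this
contradicts \eqref{eq:final}.

Both $\sigma_{ij}$ and $1-G_{ij}$ lie in $[\frac12-8A_{ij}^2,\,2]$ for
$j\ne i$. Moreover $V_i\lesssim\epsilon m\kappa$ by \eqref{eq:sum} and
\eqref{eq:small}. Comparing $\pi_i$ and \eqref{eq:rowsum} with
$\sum_jW_{ij}$ gives
\begin{equation}\label{eq:compare}
\pi_i\gtrsim m\kappa\ \Longrightarrow\ \theta y_i\gtrsim\kappa,\qquad
\pi_i\lesssim m\kappa\ \Longrightarrow\ \theta y_i\le C\kappa .
\end{equation}

Suppose $1+t^2\le C_1\sqrt m$ and let $\Gamma$ be the set of balanced
indices. By \eqref{eq:sum} and \eqref{eq:small},
$\ell\lesssim\epsilon D^2/\sqrt m$, so $\ell\le m/2$. By
Lemma~\ref{lem:row}, $\rho_i^2\lesssim\sqrt m$. Hence
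$D^2-\|A_\Gamma\|^2\lesssim\epsilon D^2$. On $\Gamma$ we have
$\theta y_i\asymp\kappa$ by \eqref{eq:compare}. By \eqref{eq:sum} some
$i\in\Gamma$ has $\theta\tilde y_i^2\lesssim\kappa$. Either $y_i\ge1/2$ or
$|\tilde y_i|\ge1/2$, so $\theta\lesssim\kappa$. Thus
$\theta y_iy_j=(\theta y_i)(\theta y_j)/\theta\gtrsim\kappa$ throughout
$\Gamma$.

Otherwise \eqref{eq:near} gives $D\le C_1$, while $t$ is large and
$m\le t^4$. Choose $i$ with $a_i\le1$. By \eqref{eq:fbar} and Slepian's
inequality, $p_i(b^i)\le e^\Theta\Phi(s)^n\le1-mQ(s)/4$. The polyhedron
defining $p_i(b^i)$ has Gaussian boundary measure
$\sum_j\partial_jp_i(b^i)=p_i(b^i)\pi_i/t$. Isoperimetry gives
\[
\pi_i\ge t\,\cI(mQ(s)/4)\gtrsim mt^2Q(s)\gtrsim m\kappa ,
\]
so $\theta y_i\gtrsim\kappa$. By \eqref{eq:sum},
$\theta\tilde y_j^2\lesssim\epsilon\kappa$ for every $j$. Since
$y_i\le2+\tilde y_i^2$, we get $\theta\gtrsim\kappa$, and then $y_j\ge1/2$
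for every $j$. The full index set serves as $\Gamma$. This proves part (a).

\paragraph{Sharpness}
Let $G$ be the direct sum of a fixed $k\times k$ correlation matrix $S$ and
the simplex matrix of size $m-k$. By Lemma~\ref{lem:simplex},
$\log F_m(t)-m\cF(t)$ is bounded in $m$. Telescoping gives
\[
\liminf_{m\to\infty}\log\frac{F_G(t)}{F_m(t)}\le\log F_S(t)-k\cF(t).
\]
By \eqref{eq:Flarge} the right side is $\lesssim Q(t)D$ for $S=J$ with
$k=\lceil D\rceil+2$. It is $\lesssim\phi(t)^2D^2$ for a direct sum of
$\lceil D^2\rceil$ antipodal pairs. In both cases $\|G-G_\Delta\|\ge D$ for
large $m$. For large $m$ we also have
$\omega_m(t,D)\asymp\min\{\phi(t)^2D^2,Q(t)D\}$. \hfill$\blacksquare$

\subsection{Theorem~\ref{thm:coding}}

As in \cite{M1,SYXI}, replace $x_i$ by $(x_i,\sqrt{1-|x_i|^2}\,e_i)$. This
keeps $\delta$ and does not lower $P_c$, because a decoder may discard the
new coordinates. So assume $|x_i|=1$. Then $\|R-I\|=n\delta$ and
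$\delta^2\le2$. Let $L$ be a large constant and put $\eta=\epsilon\psi$.

\paragraph{The range $\psi\mu^2\le L$}
Define $c_m\ge0$ by $Q(c_m)=1/m$. For $c\ge c_m$ we have $\Phi(c)^m\ge1/4$
and $\beta q\lesssim(\log m)/m$. Since
$\Omega(c,D)\ge\beta q^2D^2/(1+\beta qD)$, Theorem~\ref{thm:threshold} gives
$F_R(c)-\Phi(c)^m\gtrsim m^2\psi\,\phi(c)^2$ there.

For $c\le c_m$, monotonicity of $\phi/Q$ gives $\phi(c)\le m\phi(c_m)Q(c)$.
Therefore
\[
\int_{-\infty}^{c_m}\Phi^{n-1}\phi^2\le m\phi(c_m)\int_0^1u^{n-1}(1-u)\,du
=\frac{\phi(c_m)}n\lesssim\int_{c_m}^\infty\phi^2 .
\]
It follows that
\[
p'(\mu)=ne^{-\mu^2/2}\int e^{\mu c}\Phi^{n-1}\phi^2\,dc
\lesssim me^{-\mu^2/2}\int_{c_m}^\infty e^{\mu c}\phi^2\,dc .
\]
With \eqref{eq:gap} this gives $p(\mu)-P_c\gtrsim\psi\mu\,p'(\mu)$.

The function $e^{\mu^2/2}p'(\mu)$ is convex with nonnegative slope at zero,
so it is nondecreasing for $\mu\ge0$. Hence
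\[
p(\mu)-p((1-\eta)\mu)\le\eta\mu\,e^{\eta\mu^2}p'(\mu)
\le\epsilon e^{\epsilon L}\psi\mu\,p'(\mu).
\]
For small $\epsilon$ this yields $P_c\le p((1-\eta)\mu)$, as required.

\paragraph{The range $\psi\mu^2>L$}
Here $\mu^2\ge(L/2)\log m$. For $\eta\le1/10$ the union bound gives
\begin{equation}\label{eq:union}
1-p((1-\eta)\mu)\le nQ\bigl((1-\eta)\mu/\sqrt2\bigr)
\lesssim\frac n\mu\,e^{-\mu^2/4+\eta\mu^2/2}.
\end{equation}
When $i$ is sent, the event $E_j$ that message $j$ has higher likelihood is
a half-space at distance $\tau_{ij}=\mu\sqrt{(1-R_{ij})/2}$, provided
$x_j\ne x_i$. If some $R_{ij}\ge1/2$ with $i\ne j$, these two messages alone
give $1-P_c\ge Q(\mu/2)/m$. This exceeds \eqref{eq:union} when $L$ is large.

Otherwise all $\tau_{ij}\ge\mu/2$ and all distances between signals are at
least $1$. Any three signals lie on a circle of radius at most $1$, so the
angles of their triangle are at least $\pi/6$. Adding the two normal vectors
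gives
\[
\Prob(E_j\cap E_k)\le Q\bigl(1.03\min(\tau_{ij},\tau_{ik})\bigr)
\le e^{-\mu^2/200}\bigl(\Prob(E_j)+\Prob(E_k)\bigr).
\]
By Bonferroni's and Jensen's inequalities,
\[
1-P_c\ge\frac1{2m}\sum_{i\ne j}Q(\tau_{ij})
\gtrsim\frac n\mu\,e^{-\mu^2/4}
\Bigl(\frac1{mn}\sum_{i\ne j}e^{R_{ij}}\Bigr)^{\mu^2/4}.
\]
We have $\sum_{i\ne j}R_{ij}\ge0$, and $e^x\ge1+x+x^2/3$ for $x\ge-1$. The
average in parentheses is thus at least $1+\delta^2/6\ge e^{\psi/8}$. So
$1-P_c\gtrsim(n/\mu)e^{-\mu^2/4+\psi\mu^2/32}$. This exceeds
\eqref{eq:union} when $\epsilon\le1/32$ and $L$ is large.
\hfill$\blacksquare$

\subsection{Corollary~\ref{cor:width}}

Lift the vertices to unit vectors as above. By Jensen's inequality this does
not decrease the expected Gaussian maximum. Comparing first-order terms at
$\lambda=0$ in Theorem~\ref{thm:coding} bounds the expected maximum of the
lifted vectors by $1-\epsilon\psi$ times that of the regular simplex.
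\hfill$\blacksquare$

\section{Conclusion}

The strict inequality of \cite{SYXI} has an optimal dimension-free
quantitative form. Its three regimes are realized by one weakly correlated
pair, by disjoint negatively correlated pairs, and by a cluster. On the
channel the deficit becomes an energy penalty that holds at all
signal-to-noise ratios at once.

Some questions are not settled here. The universal constants have not been
computed. The bound in Theorem~\ref{thm:all} is shown to be optimal only for
$t,D\ge1$. For $D<1$ and $1\le t\le\sqrt m$ it is smaller than $\Omega(t,D)$
by a factor of order at most $t^2$, and we do not know whether that factor
can be recovered. Finally, the optimal deficit has been determined over all
dimensions together, not for each fixed $m$.

\appendix[Proofs of Lemmas~\ref{lem:simplex} and~\ref{lem:far}]

\begin{proof}[Proof of Lemma~\ref{lem:simplex}]
The lower bound is \eqref{eq:master} with $z=0$. The simplex coordinates sum
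to zero. Hence $F_m(t)=\E\prod_if(\xi_i)^{n/m}$ for
$f(z)=e^{az}\ones_{\{z\le t\}}$ and any $a$. The Brascamp--Lieb inequality
with weights $n/m$ and \eqref{eq:F} give the upper bound.

For $t\ge1/4$ these bounds give
$\log(F_m(t^+)/F_m(t))\ge m(|\cF(t)|/2-|\cF(t^+)|)$. Since
$Q(t^+)\le e^{-C_0/17}Q(t)$, this is $\gtrsim mQ(t)$ for large $C_0$ by
\eqref{eq:Flarge}. For $t<1/4$, let $K_u\subset\R^n$ be the centered regular
simplex of inradius $u$. Scaling gives
$uF_m'(u)/F_m(u)=n-\E[|Z|^2\mid Z\in K_u]$. The conditional moment is at
most its value $n^2u^2/(n+2)$ under the uniform law on $K_u$. Integration
over $[t,2t]\subset[t,t^+]$ gives the claim.

For $t^-$, use $F_m(t)\le2^nF_m(t/2)$ when $t\le1$. When $t>1$, use
$-\log F_m(t^-)\le m|\cF(t^-)|\lesssim mQ(t)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:far}]
Note that $D\le2m$. If the first condition of \eqref{eq:near} fails, then
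$D^2>C_1$.

\emph{The first condition fails and $t\ge1$.} Lemmas~\ref{lem:master}
and~\ref{lem:remainder} apply with $S=G$, $b=t$ and $z=0$. Here
$\|G-I\|\ge D-\sqrt2\ge D/2$. Thus
\[
\log F_G(t)-m\cF(t)\gtrsim\min\{\phi(t)^2D^2,Q(t)D\}\gtrsim\omega_m(t,D).
\]
On the other hand $F_m\le\Phi^m$, so Lemma~\ref{lem:simplex} and
\eqref{eq:Flarge} give
\[
\log F_m(t)-m\cF(t)\lesssim\min\{Q(t),m\phi(t)^2\}
\asymp\phi(t)^2\min\{1/\kappa(t),m\}.
\]
For large $C_1$ the second difference is at most half of the first.

\emph{The first condition fails and $t<1$.} It suffices to show that
$\log(F_G(t)/F_m(t))\gtrsim D$. Let $h$ be the right derivative of the
concave function $\log F_G$ at $t$. By Proposition~\ref{prop:dom},
\[
\log F_G(t)\ge\log F_G(t^+)-C_0th\ge\log F_m(t^+)-C_0th .
\]
By Lemma~\ref{lem:simplex} we are done unless $th\gtrsim m$, which we now
assume.

The function $\chi(u)=F_G(u)e^{-h(u-t)}/F_G(t)$ is log-concave and
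$\chi(t)=1$. By \cite{KL}, $F_G^{1/(2m)}$ is concave on $[0,\infty)$. So for
$u\ge0$,
\[
\chi(u)\le\bigl((1+v)e^{-v}\bigr)^{2m},\qquad v=\frac{h(u-t)}{2m}\ge-1 .
\]
Hence $\int_0^\infty\chi\lesssim\sqrt m/h$ and
$-\log\chi(0)\ge(th)^2/(4m)\gtrsim m$. Log-concavity then gives
$\int_{-\infty}^0\chi\lesssim t/m$. Altogether
$\int\chi\lesssim t/\sqrt m$.

Apply Lemma~\ref{lem:master} to the vectors \eqref{eq:lift} with
$b=\sqrt\alpha\,t$ and $z=(0,-h/\sqrt n)$. The measure of $P+z$ is the
average of $F_G$ under $N(t-h/n,1/n)$. It is therefore at most
$\sqrt n\,e^{-h^2/(2n)}F_G(t)\int\chi$. This gives
\[
\log F_G(t)\ge m\cF(\sqrt\alpha\,t)-\log t-C+\cR,\qquad\cR\gtrsim D .
\]
From $b\cF'(b)<1$ we get $m\cF(\sqrt\alpha\,t)\ge m\cF(t)-1$ and
$\cF(t)\ge\cF(1)+\log t$. So
$\log F_G(t)\ge n\cF(t)-C+\cR\ge\log F_m(t)-C+\cR$, which suffices for large
$C_1$.

\emph{The second condition fails.} Then $m$ and $t$ are large and
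$m\le t^4$. It suffices to prove $F_G(t)-F_m(t)\gtrsim\phi(t)\phi(s)D^2$.
Let $P_2(\rho)=\Prob\{X_1,X_2>t\}$ for a standard pair with correlation
$\rho$. Bonferroni's inequality gives
\[
F_m(t)\le1-mQ(t)+\tbinom m2P_2(-1/n),\qquad P_2(-1/n)\le e^{-t^2}.
\]
If some $G_{ij}\ge1/10$ with $i\ne j$, then $F_G(t)\ge1-mQ(t)+P_2(1/10)$. By
\eqref{eq:plackett}, $P_2(1/10)\gtrsim e^{-t^2/1.05}$. This dominates
$m^2e^{-t^2}$, and the claim follows.

Otherwise every sum of three coordinates has variance at most $3.6$, and
\[
F_G(t)\ge1-mQ(t)+\sum_{i<j}P_2(G_{ij})-m^3e^{-5t^2/4}.
\]
For $t\ge2$, \eqref{eq:plackett} gives $(\log P_2')'\ge1$ on $(-1,1)$ and
$P_2'(-1/n)\ge\phi(t)\phi(s)$. With $A=G-G_\Delta$ it follows that
\[
P_2(G_{ij})-P_2(-1/n)\ge P_2'(-1/n)\,(e^{A_{ij}}-1)
\ge P_2'(-1/n)\,(A_{ij}+A_{ij}^2/3).
\]
Since $\sum_{i,j}A_{ij}=\ones\tp G\ones\ge0$, we obtain
$F_G(t)-F_m(t)\ge\phi(t)\phi(s)D^2/6-m^3e^{-5t^2/4}$. The last term is
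negligible because $2\pi\phi(t)\phi(s)=e^{-t^2n/(n-1)}$ and $n$ is large.
\end{proof}

\end{document}
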